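\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\writhe}{wr}
\newcommand{\SW}{\mathrm{sw}}
\newcommand{\SE}{\mathrm{se}}
\newcommand{\NW}{\mathrm{nw}}
\newcommand{\NE}{\mathrm{ne}}

\begin{document}

\title{Region Labels and Invariants of Knotoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of G\"ug\"umc\"u and Kauffman that the affine index polynomial of a knotoid in $S^2$ is symmetric. We label the regions of one fixed diagram by rational functions, and the symmetry becomes a telescoping sum. The only topology needed is Euler's formula. We also derive their two lower bounds for the height, from the affine index polynomial and from the arrow polynomial, using the ordinary Alexander numbering.
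\end{abstract}
\maketitle

\section{Introduction}

Knotoids, which are due to Turaev \cite{Tu1}, are knot diagrams with two free ends. The ends may lie in different regions, and the height of a knotoid measures how many strands must separate them. G\"ug\"umc\"u and Kauffman \cite{GK} carried the affine index polynomial $P_K(t)$ and the arrow polynomial over from virtual knots to knotoids. For a knotoid $K$ in $S^2$ they proved that $P_K(t)=P_K(t^{-1})$, and that the height of $K$ is at least the degree of $P_K$ and at least the $\Lambda$-degree of the arrow polynomial. These are Theorems 4.10, 4.12 and 5.4 of \cite{GK}. We prove all three, and our main concern is the symmetry.

The proof of the symmetry in \cite{GK} first shows, by an isotopy of space curves, that every flat knotoid in $S^2$ is trivial. It then runs an induction over flat Reidemeister moves. Nikonov \cite[Corollary 1 and Proposition 10]{Ni} has recently given another route. He constructs two invariants whose difference depends only on a homotopy class, trivial in $S^2$, and obtains a formula $P_K(t)=H(t)+H(t^{-1})$. Both arguments deform the diagram to a trivial one and control a count along the way. Linov \cite{Li}, who quotes the symmetry from \cite{GK}, gives a geometric interpretation of the coefficients of $P_K$ as linking numbers in a covering space.

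The proof given here uses no moves, homotopies, coverings or intersection numbers. A diagram with $n$ crossings has $n+1$ regions, and this count shows that a certain linear system for labels on the regions can be solved. The solution gives a quantity that has the same value at the two ends of the diagram, and changes by $t^{w}$ and by $-t^{-w}$ on the two passages through a crossing of weight $w$. Adding up the changes proves the theorem.

Several ingredients are borrowed. Labeling regions goes back to Alexander \cite{Al}, and our passage from region labels to arc labels is modeled on the passage from Dehn colorings to Fox colorings; see \cite{CSW}. The monomials that we put on the arcs occur in Kauffman's work on the Sawollek polynomial \cite{Ka2}. The sum that we show to vanish is, up to notation, Turaev's $u$-polynomial \cite{Tu2} of the closed-up flat diagram. We have not seen the dimension count and the telescoping sum used for this purpose before. We claim less novelty for the height bounds. The description of a weight as a winding number is known \cite{Li,MLK}, and our treatment of the arrow polynomial reduces it to Turaev's extended bracket \cite{Tu1}, whose degree is known to bound the height \cite{Li}. That reduction replaces the appeal in \cite{GK} to the theorem of Dye and Kauffman \cite{DK} on virtual crossing numbers.

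The second section fixes notation. The third section proves the symmetry and the first height bound, and the fourth proves the second height bound. A short discussion closes the paper.

\section{Knotoids}

A \emph{knotoid diagram} $D$ is a generic immersion of $[0,1]$ in the oriented sphere $S^2$, with over and under information at its crossings. It is oriented from its \emph{tail} to its \emph{head}. A \emph{knotoid} is a class of diagrams under isotopy and Reidemeister moves performed away from the endpoints.

If $D$ has $n$ crossings, they cut it into $2n+1$ \emph{arcs}. These are the edges of a connected graph with $n+2$ vertices, so by Euler's formula the complement of $D$ consists of $n+1$ \emph{regions}. We write $L_e$ and $R_e$ for the regions to the left and to the right of an arc $e$. For the first arc and for the last arc we have $L_e=R_e$, since one can walk around an endpoint.

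We always draw a crossing with both strands pointing upward, and name the arcs and regions at it by compass directions, as in Figure \ref{fig:cr}. The strands run from $\SW$ to $\NE$ and from $\SE$ to $\NW$. Some of these arcs or regions may coincide, which affects nothing below.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[baseline=0pt]
\draw[->,thick] (-1,-1)--(1,1);
\draw[->,thick] (1,-1)--(-1,1);
\node at (0,.7) {$N$}; \node at (0,-.7) {$S$};
\node at (-.7,0) {$W$}; \node at (.7,0) {$E$};
\node at (-1.25,-1.2) {$\SW$}; \node at (1.25,-1.2) {$\SE$};
\node at (-1.25,1.2) {$\NW$}; \node at (1.25,1.2) {$\NE$};
\end{tikzpicture}
\qquad\qquad
\begin{tabular}{c|cccc}
$e$ & $\SW$ & $\SE$ & $\NW$ & $\NE$\\ \hline
$L_e$ & $W$ & $S$ & $W$ & $N$\\
$R_e$ & $S$ & $E$ & $N$ & $E$\\
$\ell(e)$ & $a$ & $b$ & $b+1$ & $a-1$
\end{tabular}
\caption{\bf Arcs, regions and integer labels at a crossing}
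\label{fig:cr}
\end{figure}

\section{The Affine Index Polynomial}

Give the first arc of $D$ the label $\ell=0$. Travel along $D$, lowering the label by one on each passage from $\SW$ to $\NE$ and raising it by one on each passage from $\SE$ to $\NW$. The labels at a crossing $c$ are then as in Figure \ref{fig:cr}, and we call
\[
w(c)=a-b-1
\]
the \emph{weight} of $c$. It is denoted by $w_+(c)$ in \cite{GK}, where $w_-(c)=-w(c)$.

\begin{definition}
The \emph{affine index polynomial} of $D$ is
\[
P_D(t)=\sum_c \sgn(c)\bigl(t^{\sgn(c)w(c)}-1\bigr),
\]
where $c$ runs over the crossings and $\sgn(c)=\pm1$ is the sign of $c$.
\end{definition}

Kauffman \cite{Ka1} proved that this formula defines an invariant of oriented virtual knots. Joining the ends of $D$ by a path with only virtual crossings changes no sign or weight, and the resulting virtual knot depends only on the knotoid $K$ of $D$ \cite{Tu1}. We may therefore write $P_K$ for $P_D$. Invariance is not used in the proof that $P_D$ is symmetric.

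\subsection{The symmetry of the affine index polynomial}

\begin{lem}\label{lem:label}
The regions of $D$ can be given labels $\rho\in\mathbb{Q}(t)$ so that, for every arc $e$,
\begin{equation}\label{eq:rho}
\rho(L_e)-t\,\rho(R_e)=t^{\ell(e)}.
\end{equation}
\end{lem}

\begin{proof}
Let $V$ be the $\mathbb{Q}(t)$-vector space of functions $x$ on the arcs that satisfy
\begin{equation}\label{eq:V}
x(\SW)+t\,x(\SE)=x(\NW)+t\,x(\NE)
\end{equation}
at every crossing. The function $t^{\ell}$ lies in $V$, since both sides equal $t^a+t^{b+1}$. For any function $\rho$ on the regions, the function $\delta\rho(e)=\rho(L_e)-t\rho(R_e)$ also lies in $V$, since both sides equal $\rho(W)-t^2\rho(E)$. It suffices to show that the linear map $\delta$ is onto $V$.

The map $\delta$ is injective. Indeed, if $\delta\rho=0$, the first arc gives $(1-t)\rho=0$ on the region at the tail, and the value $0$ then spreads across arcs to every region. So the image of $\delta$ has dimension $n+1$.

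On the other hand, when $D$ leaves a crossing for the second time, the other three arcs at that crossing have already been traversed, and \eqref{eq:V} determines $x$ on the new arc. Thus $x\in V$ is determined by its values on the first arc and on the $n$ arcs that leave a crossing for the first time. Hence $\dim V\le n+1$, and $\delta$ is onto.
\end{proof}

\begin{thm}\label{thm:sym}
For every knotoid diagram in $S^2$,
\begin{equation}\label{eq:sum}
\sum_c\bigl(t^{w(c)}-t^{-w(c)}\bigr)=0.
\end{equation}
Consequently every knotoid $K$ in $S^2$ satisfies $P_K(t)=P_K(t^{-1})=P_{\overline K}(t)$, where $\overline K$ is $K$ with its orientation reversed.
\end{thm}

\begin{proof}
Take $\rho$ as in Lemma \ref{lem:label} and put $F(e)=t^{-\ell(e)}\rho(L_e)$. On the first arc and on the last arc $L_e=R_e$, so \eqref{eq:rho} gives $F=1/(1-t)$ on both. At a crossing $c$, equation \eqref{eq:rho} for the arcs $\SW$ and $\NW$ gives
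\begin{align*}
F(\NW)-F(\SE)&=t^{-b-1}\bigl(\rho(W)-t\rho(S)\bigr)=t^{a-b-1}=t^{w(c)},\\
F(\NE)-F(\SW)&=-t^{-a}\bigl(\rho(W)-t\rho(N)\bigr)=-t^{b+1-a}=-t^{-w(c)}.
\end{align*}
The changes of $F$ from tail to head add up to zero, which is \eqref{eq:sum}.

A crossing of either sign contributes $t^{w(c)}-t^{-w(c)}$ to $P_D(t)-P_D(t^{-1})$. Therefore $P_D(t)=P_D(t^{-1})$.

Finally, $-\ell$ is the labeling of the reversed diagram. Its arcs $\SW$ and $\SE$ at $c$ are the old arcs $\NE$ and $\NW$, so the new weight is $(1-a)-(-b-1)-1=-w(c)$. The signs are unchanged, and so $P_{\overline K}(t)=P_K(t^{-1})$.
\end{proof}

Equation \eqref{eq:sum} says that, for each $j$, there are exactly as many crossings of weight $j$ as of weight $-j$. In particular it contains Lemma 4.9 of \cite{GK}.

\begin{example}
Start at $(0,0)$ and go east through $(1,0)$ and $(2,0)$. Turn counterclockwise to pass south through $(1,0)$, turn counterclockwise again to pass north through $(2,0)$, and stop. The five arcs have labels $0,1,0,-1,0$, and the two weights are $-1$ and $1$. Put $q=1/(1-t)$. Then $\rho=q$ on the regions at the tail and the head, and $\rho=q-1+t^{-1}$ on the third region. The successive values of $F$ are $q,\ q+t^{-1},\ q,\ q-t,\ q$.
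\end{example}

\subsection{The affine index polynomial and the height}\label{sec:height}

A \emph{shortcut} for $D$ is an embedded path $\alpha$ joining its endpoints, which avoids the crossings and meets $D$ transversally in its interior. The \emph{height} $h(K)$ is the least number of these interior intersection points, over all diagrams of $K$ and all their shortcuts. From now on we fix $D$ and $\alpha$ with exactly $h=h(K)$ such points.

Orient $\alpha$ from head to tail, so that $D\cup\alpha$ is an oriented closed curve. Its complement has an Alexander numbering \cite{Al}, that is, a locally constant integer function that increases by one when the curve is crossed from right to left. (Take the winding number in a plane chart.) At a point of $D$ that is not a crossing and not on $\alpha$, let $\nu$ be the number immediately to the right of $D$. It has two properties.
\begin{enumerate}
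\item[(i)] When an arc is traversed in either direction, $\nu$ changes only on crossing $\alpha$. The change is $+1$ if $\alpha$ is crossed from right to left, and $-1$ otherwise.
\item[(ii)] Near a crossing, $\nu=m$ on $\SE$ and $\NE$, and $\nu=m+1$ on $\SW$ and $\NW$, where $m$ is the number in the corner $E$.
\end{enumerate}

\begin{thm}\label{thm:height}
The height of a knotoid $K$ in $S^2$ is at least the maximum degree of $P_K$.
\end{thm}

\begin{proof}
By (ii), $\ell$ and $\nu$ change by the same amount on each passage through a crossing. By (i), the difference $\lambda=\ell-\nu$ therefore changes only $h$ times along $D$, each time by $\pm1$. Near a crossing $c$ we have
\[
\lambda(\SW)-\lambda(\SE)=(a-m-1)-(b-m)=w(c).
\]
Hence $|w(c)|\le h$, and every exponent in $P_K$ lies between $-h$ and $h$.
\end{proof}

\section{The Arrow Polynomial}

A \emph{state} $s$ of $D$ is a choice of smoothing at each crossing. It consists of $|s|$ disjoint embedded curves, namely some circles and one \emph{long component} $k_s$, which we traverse from tail to head. An oriented smoothing joins $\SW$ to $\NW$ and $\SE$ to $\NE$. A disoriented smoothing joins $\SW$ to $\SE$ in a \emph{lower cusp}, whose \emph{inside} is the corner $S$, and joins $\NW$ to $\NE$ in an \emph{upper cusp}, whose inside is the corner $N$. Two consecutive cusps are canceled if their insides lie on the same side of the component, and this is repeated as long as possible.

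\begin{definition}
The \emph{arrow polynomial} of $D$ is
\[
\mathcal A[D]=\sum_s A^{\sigma(s)}(-A^2-A^{-2})^{|s|-1}\langle s\rangle .
\]
Here $\sigma(s)$ is the number of $A$-smoothings minus the number of $B$-smoothings, as in the bracket polynomial. The monomial $\langle s\rangle$ has a factor $K_j$ for each circle with $2j>0$ surviving cusps, and a factor $\Lambda_i$ if $k_s$ has $2i>0$ surviving cusps. The \emph{$\Lambda$-degree} is the largest $i$ for which $\Lambda_i$ occurs in $\mathcal A[D]$, or $0$ if there is none.
\end{definition}

\subsection{The arrow polynomial and the height}

We keep $\alpha$ and $\nu$ from Section \ref{sec:height}, and make the smoothings away from $\alpha$. For a directed curve $C$, let $C\cdot\alpha$ be the number of times it crosses the interior of $\alpha$ from right to left, minus the number of times it crosses from left to right. The next lemma holds for any diagram and any shortcut.

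\begin{lem}\label{lem:cusp}
In a state $s$, the long component has $|D\cdot\alpha-k_s\cdot\alpha|$ surviving cusps, and the circles have none.
\end{lem}

\begin{proof}
Travel along a component $C$ of $s$. By (ii), $\nu$ is unchanged at an oriented smoothing. At a cusp it changes by $-1$ if we pass from west to east, and by $+1$ if we pass from east to west. Call this change the \emph{sign} of the cusp, and let $\varepsilon(C)$ be the sum of the signs.

A lower cusp is positive exactly when its inside is on our left, and an upper cusp is positive exactly when its inside is on our right. Lower and upper cusps alternate along $C$, because the orientation of $D$ points into the former and out of the latter. So two consecutive cusps cancel exactly when their signs are opposite. Cancellation preserves the alternation and the sum of the signs, and therefore $|\varepsilon(C)|$ cusps survive.

By (i), the total change of $\nu$ along $C$ is $\varepsilon(C)+C\cdot\alpha$. For $C=k_s$ this equals the total change along $D$. The latter is $D\cdot\alpha$, since the two passages through each crossing contribute $+1$ and $-1$. Thus $\varepsilon(k_s)=D\cdot\alpha-k_s\cdot\alpha$.

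If $C$ is a circle, the total change is zero. Also $C$ misses $k_s$, so both ends of $\alpha$ lie on the same side of $C$, and $C\cdot\alpha=0$. Thus $\varepsilon(C)=0$.
\end{proof}

Turaev \cite{Tu1} proved that the extended bracket
\[
(-A^3)^{-\writhe(D)}\sum_s A^{\sigma(s)}(-A^2-A^{-2})^{|s|-1}\,u^{\,k_s\cdot\alpha-D\cdot\alpha},
\]
where $\writhe(D)=\sum_c\sgn(c)$, depends only on the knotoid. (Reversing the direction of $\alpha$ only replaces $u$ by $u^{-1}$.) By Lemma \ref{lem:cusp}, replacing $u^{\pm2i}$ by $\Lambda_i$ for each $i>0$ turns it into $(-A^3)^{-\writhe(D)}\mathcal A[D]$. So the $\Lambda$-degree can be computed from any diagram of $K$.

\begin{thm}\label{thm:arrow}
The height of a knotoid $K$ in $S^2$ is at least the $\Lambda$-degree of its arrow polynomial.
\end{thm}

\begin{proof}
Each of $D$ and $k_s$ crosses $\alpha$ at most $h$ times. By Lemma \ref{lem:cusp}, at most $2h$ cusps survive on $k_s$. Hence no $\Lambda_i$ with $i>h$ occurs.
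\end{proof}

\section{Discussion}

We close with a remark and a question.
\begin{enumerate}
\item The sphere enters the proof of Theorem \ref{thm:sym} only through the number of regions. A diagram that cuts a closed oriented surface of genus $g$ into disks has $n+1-2g$ regions, while $V$ still has dimension $n+1$. The image of $\delta$ then has codimension $2g$ and need not contain $t^\ell$. This is where the argument stops for virtual knotoids, whose affine index polynomials can fail to be symmetric \cite{GK}.
\item Since $\delta$ is injective, the labels $\rho$ are determined by the diagram, with no choice of shortcut. \emph{Can one extract from them a bound for the height that is sharper than Theorem \ref{thm:height}?}
\end{enumerate}

\end{document}
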